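\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\bm{s}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\e}{\bm{e}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\crv}{\bm{\tilde\mu}}
\newcommand{\ex}{^{\textup{ex}}}
\newcommand{\co}{^{\textup{co}}}
\newcommand{\Cpl}{\overline{\Gamma}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{smlemma}{Lemma}
\renewcommand{\thesmlemma}{SM\arabic{smlemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Transport indices of dependence\\ for general completely random vectors}
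\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein index of dependence of Catalano, Lavenant, Lijoi and Pr\"unster rests on an extremal property: among completely random vectors with given marginals, the one with independent components is the farthest from exchangeability. They proved it for the quadratic cost, assuming homogeneity, equal marginals, infinite activity and finite second moments. We determine all costs $F(\|\s-\y\|^2)$ for which the property holds. It holds in all dimensions if and only if $F$ is concave. For the Wasserstein distance of order $p$ it holds, in any given dimension, if and only if $p\le2$. When $F$ is concave and not linear near the origin, the four assumptions reduce to a finite moment for the chosen cost, which is automatic for suitable bounded $F$. This gives an index for every nonzero completely random vector without fixed atoms or drift that (i) lies in $[0,1]$, (ii) equals $1$ exactly when the components coincide, and (iii) equals $0$ exactly when they are independent. For the original quadratic index we remove homogeneity and equality of the marginals, and we describe its zeros under finite activity.
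\end{abstract}

\noindent{\it Keywords:} Bayesian nonparametrics $|$ Completely random measure $|$ Concave cost $|$ L\'evy measure $|$ Optimal transport.

\section{Introduction}

Many Bayesian nonparametric models for $d\ge2$ groups of observations are built from a vector $\crv=(\tilde\mu_1,\dots,\tilde\mu_d)$ of completely random measures \citep{Kingman1967}. If the components coincide, the groups merge into one exchangeable sample. If they are independent, no group informs another. To place a prior between these two situations, \citet{CLLP2024} compute a quadratic transport distance between its L\'evy measure and the exchangeable one. Their main theorem states that this distance is largest at independence and only there, so that it can be normalized into an index that recognizes both extremes.

The theorem has four assumptions, and each excludes models in common use. Finite second moments rule out stable random measures, and infinite activity rules out compound Poisson ones. Equal marginals forbid group-specific hyperparameters. Homogeneity is lost when the L\'evy measure is tilted by a function of the location. The proof is also tied to the quadratic cost, since it uses that a dual potential is then a convex function of the sum of the coordinates.

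We remove these restrictions in three steps. 1) We integrate the transport cost over the locations, and we take as reference the exchangeable vector whose marginal L\'evy intensity is the average of the given ones. Neither choice alters the index in the original setting. 2) We replace duality by an explicit rearrangement. It turns any coupling of the independent L\'evy measure into a coupling of the dependent one at no greater cost, and it works for every concave function of the squared distance. 3) We show by counterexamples that concavity is necessary. The quadratic cost thus lies on the boundary of the admissible class. Among the admissible powers of the distance, it is the only one that needs infinite activity.

The closest earlier result is the theorem of \citet{CLLP2024}, which builds on \citet{CLP2021}. The survey of \citet{CL2025} reviews it and proves an analogue for real random variables under symmetry assumptions. The couplings between infinite measures are those of \citet{FG2010} and \citet{GMS2019}. A distance of order one between L\'evy intensities disintegrated over the locations was used by \citet{CL2023} to compare posteriors. For two groups, \citet{CLM2025} measure closeness to exchangeability through a kernel correlation. \citet{Schrott2026} and \citet{Ansari2026} solve a reverse extremal problem for probability measures and the quadratic cost: they find the couplings farthest from independence, for Gaussian and for bivariate uniform marginals respectively. The combinatorial step of our proof is in the spirit of the theorem of \citet{MD1958} on merging two bipartite matchings.

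Section~\ref{sec:main} defines the index and states the main results. Section~\ref{sec:transport} presents the underlying inequality between L\'evy measures. Sections~\ref{sec:eval} and~\ref{sec:examples} give formulas and examples, and Section~\ref{sec:comparison} examines other ways of extending the index. The proofs are in the Supplementary Material.

\section{Main result}\label{sec:main}

Let $\X$ be an uncountable Polish space and $\Omega_d=[0,\infty)^d\setminus\{\zero\}$. A \emph{completely random vector} (CRV) is a vector of $d$ almost surely finite random measures on $\X$ whose evaluations on disjoint Borel sets are independent. Throughout, CRVs have no fixed atoms and no deterministic drift. The law of a CRV is then determined by its L\'evy intensity $\alpha(\dd x)\nu_x(\dd\s)$ on $\X\times\Omega_d$, where $\alpha$ is a finite measure, through
\[
-\log\mathbb E\big(e^{-\langle\bm u,\crv(A)\rangle}\big)=\int_A\int_{\Omega_d}\big(1-e^{-\langle\bm u,\s\rangle}\big)\,\nu_x(\dd\s)\,\alpha(\dd x),\qquad \bm u\in[0,\infty)^d .
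\]
The intensity integrates $\min(1,\|\s\|)$. The CRV is \emph{homogeneous} if $\nu_x$ can be chosen constant in $x$. It is \emph{infinitely active} if $\nu_x(\Omega_d)\in\{0,\infty\}$ for $\alpha$-a.e.\ $x$.

For a measure $\nu$ on $\Omega_d$, let $\nu_1,\dots,\nu_d$ be its marginals restricted to $\Omega_1$, and let $\bar\nu=d^{-1}\sum_j\nu_j$. With $\e_j$ the coordinate vectors and $\one=(1,\dots,1)$, set
\[
\nu^\perp=\sum_{j=1}^d(a\mapsto a\e_j)_\#\nu_j,\qquad \nu\ex=(t\mapsto t\one)_\#\bar\nu .
\]
Applying these operations to each $\nu_x$ defines two CRVs. The first, $\crv^\perp$, has independent components and the same marginals as $\crv$. The second, $\crv\ex$, has almost surely equal components. The components of $\crv$ are independent if and only if its intensity lives on the axes, and equal if and only if it lives on the diagonal; see \citet{CT2004,CLP2021}.

We call \emph{profile} a continuous, strictly increasing function $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$, and associate with it the cost
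\[
c(\s,\y)=F(\|\s-\y\|^2),
\]
where $\|\cdot\|$ is the Euclidean norm. A CRV has \emph{finite $F$-moment} if its intensity integrates $F(\|\s\|^2)$. Let $\T_F$ be the optimal transport cost between L\'evy measures of Definition~\ref{def:T} below. Writing two intensities with a common $\alpha$, we put
\begin{equation}\label{eq:D}
\D_F(\crv^1,\crv^2)=\int_\X\T_F(\nu^1_x,\nu^2_x)\,\alpha(\dd x).
\end{equation}
This does not depend on the choice of $\alpha$, since $\T_F(a\nu,a\lambda)=a\T_F(\nu,\lambda)$ for $a\ge0$. The index is
\begin{equation}\label{eq:index}
I_F(\crv)=1-\frac{\D_F(\crv,\crv\ex)}{\sup_{\crv'}\D_F(\crv',\crv\ex)},
\end{equation}
where $\crv'$ ranges over the CRVs with the same marginal laws as $\crv$.

\begin{theorem}\label{th:main}
Let $F$ be a concave profile and let $\crv$ be a nonzero CRV with finite $F$-moment. The supremum in \eqref{eq:index} is positive, finite and attained at $\crv^\perp$. Moreover:
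\begin{enumerate}[(i)]
\item $I_F(\crv)\in[0,1]$;
\item $I_F(\crv)=1$ if and only if $\tilde\mu_1=\dots=\tilde\mu_d$ almost surely;
\item if $F$ is not linear on any interval $[0,\varepsilon]$, or if $\crv$ is infinitely active, then $I_F(\crv)=0$ if and only if $\tilde\mu_1,\dots,\tilde\mu_d$ are independent.
\end{enumerate}
\end{theorem}

\begin{remark}
For $F(r)=r$ and a homogeneous CRV with equal marginals, $\crv\ex$ is the completely dependent vector of \citet{CLLP2024}, \eqref{eq:D} is the square of their distance, and $I_F$ is their index. Their Theorem~1 is therefore a special case of Theorem~\ref{th:main}.
\end{remark}

\begin{remark}
The profile $F(r)=r^{p/2}$ corresponds to the Wasserstein distance of order $p$. For $0<p<2$, properties (i)--(iii) require only a finite $p$-th moment of the intensity. For $F(r)=1-e^{-\sqrt r}$ we have $F(\|\s\|^2)\le\min(1,\|\s\|)$, so \emph{(i)--(iii) hold for every nonzero CRV}.
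\end{remark}

The conditions on $F$ cannot be weakened, even for homogeneous CRVs with equal marginals.

\begin{theorem}\label{th:sharp}
Let $F$ be a profile. In each statement below, $\crv$ is homogeneous and has equal marginals, bounded jumps and finite $F$-moment.
\begin{enumerate}[(i)]
\item If $F$ is not concave, then for every sufficiently large $d$ there is an infinitely active $\crv$ with $\D_F(\crv,\crv\ex)>\D_F(\crv^\perp,\crv\ex)$.
\item If $F(r)=r^{p/2}$ with $p>2$, such a $\crv$ exists for every $d\ge2$.
\item If $F$ is concave and linear on some $[0,\varepsilon]$, then for every $d\ge2$ there is a $\crv$ whose components are not independent and for which $I_F(\crv)=0$.
\end{enumerate}
\end{theorem}

Thus independence is a maximizer for all dimensions and marginals exactly when $F$ is concave. It is always the unique maximizer exactly when, in addition, $F$ is not linear near the origin.

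\section{Transport costs between L\'evy measures}\label{sec:transport}

Let $\M_F(\Omega_d)$ be the set of Borel measures on $\Omega_d$ that integrate $F(\|\s\|^2)$. As in \citet{FG2010} and \citet{GMS2019}, couplings may exchange any amount of mass with the origin.

\begin{definition}\label{def:T}
Let $\Cpl(\nu,\lambda)$ be the set of measures $\gamma$ on $\Omega_{2d}$ whose two $d$-dimensional marginals, restricted to $\Omega_d$, are $\nu$ and $\lambda$. We set
\[
\T_F(\nu,\lambda)=\inf_{\gamma\in\Cpl(\nu,\lambda)}\int c(\s,\y)\,\dd\gamma(\s,\y).
\]
\end{definition}

The extremal property holds for a class of targets that contains $\nu\ex$. Vectors are compared coordinatewise, and a \emph{chain} is a totally ordered subset of $[0,\infty)^d$.

\begin{definition}\label{def:ref}
A measure $\lambda\in\M_F(\Omega_d)$ is a \emph{reference} for $\nu$ if it is concentrated on a closed chain $C\ni\zero$ and, for every $\z\in C\setminus\{\zero\}$, there is an index $j$ such that
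\begin{equation}\label{eq:dom}
z_j=\max_l z_l\qquad\text{and}\qquad\lambda(\{\y:\y\ge\z\})\le\nu_j([z_j,\infty)).
\end{equation}
\end{definition}

For concave $F$ and $\nu\in\M_F(\Omega_d)$, the measure $\nu\ex$ is a reference. Indeed, $F(da^2)\le dF(a^2)$ gives $\nu\ex\in\M_F(\Omega_d)$. On the diagonal every coordinate is maximal, and $\bar\nu([t,\infty))\le\max_j\nu_j([t,\infty))$.

\begin{theorem}\label{th:key}
Let $F$ be a concave profile, let $\nu\in\M_F(\Omega_d)$ and let $\lambda$ be a reference for $\nu$. Then
\[
\T_F(\nu,\lambda)\le\T_F(\nu^\perp,\lambda).
\]
Equality implies $\nu=\nu^\perp$ in each of the following cases:
\begin{enumerate}[(a)]
\item $F$ is not linear on any $[0,\varepsilon]$ and $\lambda$ is concentrated on $(0,\infty)^d$;
\item $\lambda$ is concentrated on the diagonal and has infinite mass.
\end{enumerate}
\end{theorem}

The idea of the proof is as follows. Under $\nu^\perp$ a jump $\s$ is split into the pieces $s_k\e_k$, and a coupling assigns a target to each piece. We send the whole jump to the largest of these targets, which leaves the others vacant. Going down the chain, we fill each vacancy $\y$ by moving up a jump that is at least as large as $\y$ in a maximal coordinate of $\y$. Condition \eqref{eq:dom} supplies enough such jumps, and concavity ensures that the total cost does not increase.

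\section{Evaluation of the index}\label{sec:eval}

For a measure $\rho$ on $\Omega_1$, let $U_\rho(a)=\rho((a,\infty))$ and $U_\rho^{-1}(u)=\inf\{a\ge0:U_\rho(a)\le u\}$. Write $\Sigma\s=\sum_js_j$ and $\nu^+=\Sigma_\#\nu$. For the orders $1\le p\le2$, the contribution of each location to the denominator of \eqref{eq:index} is a one-dimensional integral.

\begin{proposition}\label{pr:formula}
Let $F(r)=r^{p/2}$ with $1\le p\le2$, let $\nu\in\M_F(\Omega_d)$ and $q=U_{\bar\nu}^{-1}$. Then
\begin{equation}\label{eq:den}
\T_F(\nu^\perp,\nu\ex)=\int_0^\infty\Big[\big(q(u/d)-q(u)\big)^2+(d-1)q(u)^2\Big]^{p/2}\dd u .
\end{equation}
If $p=2$, then also
\begin{equation}\label{eq:num}
\T_F(\nu,\nu\ex)=2d\int_0^\infty q(u)^2\,\dd u-2\int_0^\infty U_{\nu^+}^{-1}(u)\,q(u)\,\dd u .
\end{equation}
\end{proposition}

Formula \eqref{eq:num} is Theorem~5 of \citet{CLLP2024}, with the common marginal replaced by the average one. For nonlinear $F$ we do not have a general closed form for the numerator.

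We next identify the dependence that the quadratic index misses under finite activity. Let $O\subset\Omega_d$ be the set of \emph{shared jumps}, that is, of vectors with at least two positive coordinates.

\begin{proposition}\label{pr:zeros}
Let $F(r)=r$ and let $\nu\in\M_F(\Omega_d)$ satisfy $0<m=\bar\nu(\Omega_1)<\infty$. Put $\theta=\sup\{a>0:\bar\nu([a,\infty))\ge m/d\}$. Then $\T_F(\nu,\nu\ex)=\T_F(\nu^\perp,\nu\ex)$ if and only if $\nu(\{\s\in O:\Sigma\s>\theta\})=0$.
\end{proposition}

\section{Examples}\label{sec:examples}

We return to two families of homogeneous CRVs with a common marginal $\bar\nu\ne0$ studied by \citet{CLLP2024}.

\subsection{Additive models}

An additive CRV with parameter $z\in[0,1]$ has L\'evy measure $\nu=z\nu\ex+(1-z)\nu^\perp$. Its quadratic index is at least $z$ \citep[Proposition~7]{CLLP2024}. For costs that are metrics, the index returns the parameter exactly.

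\begin{proposition}\label{pr:additive}
Let $F$ be a concave profile such that $c$ is a metric. An additive CRV with parameter $z$ and finite $F$-moment satisfies $I_F(\crv)=z$.
\end{proposition}

This covers the distance of order one. It also covers $F(r)=1-e^{-\sqrt r}$, and hence additive models with stable marginals, for which the quadratic index is undefined.

\subsection{Blocks of identical components}

Let $d=mn$ with $m\ge2$. Suppose that $\crv$ consists of $m$ independent random measures, each repeated $n$ times.

\begin{proposition}\label{pr:blocks}
Let $F(r)=r^{p/2}$ with $1\le p\le2$, and assume that $\crv$ has finite $F$-moment. With $q=U_{\bar\nu}^{-1}$,
\[
I_F(\crv)=1-\frac{\int_0^\infty\big[n(q(u/m)-q(u))^2+(d-n)q(u)^2\big]^{p/2}\dd u}{\int_0^\infty\big[(q(u/d)-q(u))^2+(d-1)q(u)^2\big]^{p/2}\dd u}.
\]
\end{proposition}

\section{Comparison with other extensions}\label{sec:comparison}

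When the marginals differ, the components cannot coincide and $I_F<1$. One may prefer an index that equals $1$ at the completely dependent L\'evy measure with the given marginals \citep{CT2004}. This is the restriction $\nu\co$ to $\Omega_d$ of the image of the Lebesgue measure on $(0,\infty)$ under $(U_{\nu_1}^{-1},\dots,U_{\nu_d}^{-1})$. Define $\crv\co$ through the measures $\nu_x\co$, and let $I_F\co$ be given by \eqref{eq:index} with $\crv\co$ in place of $\crv\ex$.

\begin{proposition}\label{pr:co}
Let $F$ be a concave profile. Let $\crv$ have finite $F$-moment, and assume that $\crv\co$ and $\crv^\perp$ have different laws. The supremum defining $I_F\co$ is attained at $\crv^\perp$, and $I_F\co(\crv)\in[0,1]$, with value $1$ if and only if $\crv=\crv\co$ in distribution. Assume in addition that $F$ is not linear on any $[0,\varepsilon]$, and that for $\alpha$-a.e.\ $x$ the marginals of $\nu_x$ have the same total mass, finite or infinite. Then $I_F\co(\crv)=0$ if and only if the components are independent. Neither additional assumption can be dropped.
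\end{proposition}

\begin{remark}
\citet{CLLP2024} take a supremum over sets $A$ of the distance between the measures $\nu_A=\int_A\nu_x\,\alpha(\dd x)$, where we take an integral. Without homogeneity the supremum can overlook dependence. Let $d=2$ and $F(r)=r$, and split $\X$ into sets $A_1,A_2$ of unit $\alpha$-mass. Put $\nu_x=\delta_{\e_1}+\delta_{\e_2}$ on $A_1$ and $\nu_x=\delta_{\one/2}$ on $A_2$. With $w_i=\alpha(A\cap A_i)$, formula \eqref{eq:num} gives $\T_F(\nu_A^\perp,\nu_A\ex)\le w_1+\max(w_1,w_2)\le2$. The value $2$ is reached at $A=A_1$, where $\nu_A=\nu_A^\perp$. The index based on the supremum therefore vanishes, although the two components coincide on $A_2$. In contrast, $I_F(\crv)>0$.
\end{remark}

\begin{remark}
Fixed atoms with arbitrary jump laws must be excluded, because they allow negative dependence. Consider a fixed jump in $\{0,1\}^2$ with uniform marginals. Its independent law is the midpoint of the comonotone and countermonotone laws. Transport costs are convex, so the cost from the comonotone law at independence is at most half of its value at countermonotonicity.
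\end{remark}

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{SM\arabic{section}}

After some standard facts on couplings, we prove the results of Sections~\ref{sec:transport}, \ref{sec:eval}, \ref{sec:main}, \ref{sec:examples} and \ref{sec:comparison}, in this order. Whenever a construction places mass at the origin of $[0,\infty)^{2d}$, that mass is discarded.

\section{Preliminaries}

In this section $F$ is any profile. Let $\mathcal N_d\supset\M_F(\Omega_d)$ be the set of measures on $\Omega_d$ that are finite outside every neighbourhood of $\zero$. Give it the weakest topology that makes $\nu\mapsto\int f\,\dd\nu$ continuous for every bounded continuous $f$ vanishing near $\zero$. We use two facts from \citet[Section~2]{HL2006}. The space $\mathcal N_d$ is Polish. A family in $\mathcal N_d$ is relatively compact if and only if, for each $\varepsilon>0$, its restrictions to $\{\|\s\|\ge\varepsilon\}$ have bounded masses and are uniformly tight.

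\begin{smlemma}\label{lem:compact}
Let $\nu^\ell\to\nu$ and $\lambda^\ell\to\lambda$ in $\mathcal N_d$, and let $\gamma^\ell\in\Cpl(\nu^\ell,\lambda^\ell)$. A subsequence of $(\gamma^\ell)$ converges to some $\gamma\in\Cpl(\nu,\lambda)$. Along it, $\int h\,\dd\gamma\le\liminf\int h\,\dd\gamma^\ell$ for every continuous $h\ge0$.
\end{smlemma}

\begin{proof}
For all $R>0$,
\[
\gamma^\ell(\|(\s,\y)\|\ge2R)\le\nu^\ell(\|\s\|\ge R)+\lambda^\ell(\|\y\|\ge R).
\]
Hence $(\gamma^\ell)$ is relatively compact in $\mathcal N_{2d}$. If $f$ is a test function on $\Omega_d$, then $f(\s)$ and $f(\y)$ are test functions on $\Omega_{2d}$, so the marginal conditions pass to the limit. Finally, $h$ is an increasing limit of nonnegative test functions on $\Omega_{2d}$.
\end{proof}

It follows that the infimum in Definition~\ref{def:T} is attained and that $\T_F$ is lower semicontinuous. In particular $\T_F(\nu,\lambda)=0$ only if $\nu=\lambda$, and the integrand in \eqref{eq:D} is measurable. The next lemma is the two-point case of cyclical monotonicity.

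\begin{smlemma}\label{lem:swap}
Let $\gamma$ be optimal with finite cost, and let $(\s,\y),(\s',\y')\in\Omega_{2d}$ belong to its support. Then $c(\s,\y)+c(\s',\y')\le c(\s,\y')+c(\s',\y)$.
\end{smlemma}

\begin{proof}
Otherwise the strict reverse inequality holds on $V\times V'$, for disjoint bounded neighbourhoods $V,V'$ of the two points that stay away from the origin. Let $\rho,\rho'$ be the normalized restrictions of $\gamma$ to $V,V'$, and let $\varepsilon=\min\{\gamma(V),\gamma(V')\}>0$. Replace $\varepsilon(\rho+\rho')$ by the sum of the images of $\varepsilon\,\rho\otimes\rho'$ under the two crossed pairings. This preserves the marginals and lowers the cost, a contradiction.
\end{proof}

We shall also use weak duality for finitely supported $\nu,\lambda$. Suppose that $\varphi(\zero)=\psi(\zero)=0$, and that $\varphi(\s)+\psi(\y)\le c(\s,\y)$ for all $\s\in\operatorname{supp}\nu\cup\{\zero\}$ and $\y\in\operatorname{supp}\lambda\cup\{\zero\}$. Integrating against a coupling gives
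\begin{equation}\label{eq:dual}
\T_F(\nu,\lambda)\ge\int\varphi\,\dd\nu+\int\psi\,\dd\lambda .
\end{equation}

\section{Proofs of Section \ref{sec:transport}: Transport costs between L\'evy measures}

Here $F$ is concave, hence subadditive. For $\s,\y\in[0,\infty)^d$ and $a\ge0$, define
\begin{gather*}
B(\y)=\min_j\sum_{l\ne j}y_l^2,\qquad b(\y)=F(B(\y)),\\
h_k(a,\y)=c(a\e_k,\y)-b(\y),\qquad g_k(a,\y)=F\big(B(\y)+(a-y_k)_+^2\big)-b(\y),\\
\bar c(\s,\y)=b(\y)+\min_j\Big\{h_j(s_j,\y)+\sum_{k\ne j}g_k(s_k,\y)\Big\}.
\end{gather*}
All these functions are continuous, and $b(\zero)=0$.

\begin{smlemma}\label{lem:point}
\begin{enumerate}[(i)]
\item $0\le g_k\le h_k$, and $g_k(a,\y)=h_k(a,\y)$ if $a\ge y_k=\max_ly_l$.
\item If $\y\le\y'$, then $g_k(a,\y')\le g_k(a,\y)$.
\item $c\le\bar c$. For $\s\in O$ the inequality is strict if $\y\in(0,\infty)^d$. It is also strict for $\s\in O$ and $\y=\zero$, provided that $F$ is not linear on any $[0,\varepsilon]$.
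\end{enumerate}
\end{smlemma}

\begin{proof}
(i) We have $\|a\e_k-\y\|^2=(a-y_k)^2+\sum_{l\ne k}y_l^2\ge(a-y_k)_+^2+B(\y)$, with equality in the stated case.

(ii) The function $B$ is nondecreasing and $(a-y_k)_+^2$ is nonincreasing in $\y$. The increment $F(A+r)-F(A)$ is nondecreasing in $r$ and, by concavity, nonincreasing in $A$.

(iii) Fix $j$. For each $k$ we have $(s_k-y_k)^2\le y_k^2+(s_k-y_k)_+^2$, strictly if $s_k>0$ and $y_k>0$. Hence
\begin{equation}\label{eq:square}
\|\s-\y\|^2\le\|s_j\e_j-\y\|^2+\sum_{k\ne j}(s_k-y_k)_+^2 .
\end{equation}
Apply $F$ and add the terms of the last sum one at a time. Each increment starts at a point that is at least $B(\y)$, so by concavity it is at most $g_k(s_k,\y)$. This gives $c(\s,\y)\le c(s_j\e_j,\y)+\sum_{k\ne j}g_k(s_k,\y)$, and therefore $c\le\bar c$.

If $\s\in O$ and $\y\in(0,\infty)^d$, then \eqref{eq:square} is strict for every $j$, and $F$ is strictly increasing. Finally, $\bar c(\s,\zero)=\sum_kF(s_k^2)$. If $F$ is not linear on any $[0,\varepsilon]$, then $F(r)/r$ is strictly decreasing, so $\sum_kF(s_k^2)>F(\|\s\|^2)$ for $\s\in O$.
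\end{proof}

The next lemma contains the main construction.

\begin{smlemma}\label{lem:finite}
Let $\nu\in\M_F(\Omega_d)$, let $\lambda$ be a reference for $\nu$ with finitely many support points, and let $\gamma^\perp\in\Cpl(\nu^\perp,\lambda)$. There is $\gamma\in\Cpl(\nu,\lambda)$ with $\int\bar c\,\dd\gamma\le\int c\,\dd\gamma^\perp$.
\end{smlemma}

\begin{proof}
Write $\lambda=\sum_{i=1}^nm_i\delta_{\y^i}$, with distinct points $\y^1\ge\dots\ge\y^n\ge\y^{n+1}:=\zero$.

\emph{Step 1: a target for each coordinate.} For $a>0$, let $p_k(a,\cdot)$ be the conditional law under $\gamma^\perp$ of the index of the target, given that the source is $a\e_k$. Set $p_k(0,\cdot)=\delta_{n+1}$. On $E=\Omega_d\times\{1,\dots,n+1\}^d\times[0,1]$ consider the atomless measure
\[
P(\dd\s,i_1,\dots,i_d,\dd v)=\nu(\dd\s)\prod_{k=1}^dp_k(s_k,i_k)\,\dd v .
\]
The image under $(s_k\e_k,\y^{i_k})$ of the restriction of $P$ to $\{s_k>0\}$ is the part of $\gamma^\perp$ whose source lies on the $k$-th open half-axis. Put
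\[
H=\sum_{k=1}^dh_k(s_k,\y^{i_k}),\qquad\iota=\min_ki_k .
\]
Since $h_k(0,\zero)=0$ and $c(\zero,\y)\ge b(\y)$, we have
\begin{equation}\label{eq:budget}
\int b\,\dd\lambda+\int H\,\dd P\le\int c\,\dd\gamma^\perp .
\end{equation}
Moreover, for $i\le n$,
\begin{equation}\label{eq:room}
P(\iota=i)\le\sum_kP(i_k=i)\le m_i .
\end{equation}

\emph{Step 2: filling the vacancies.} For $i\le n$, let $j(i)$ be an index satisfying \eqref{eq:dom} at $\z=\y^i$, and let $S_i=\{s_{j(i)}\ge y^i_{j(i)}\}\subset E$. Then
\begin{equation}\label{eq:supply}
m_1+\dots+m_i\le P(S_i)<\infty .
\end{equation}
We construct disjoint sets $E_1,\dots,E_n$ such that
\begin{equation}\label{eq:sets}
P(E_i)=m_i,\qquad\{\iota\le i\}\subset E_1\cup\dots\cup E_i,\qquad E_i\subset\{\iota=i\}\cup S_i .
\end{equation}
Given $E_1,\dots,E_{i-1}$, let $G_i=\{\iota=i\}\setminus(E_1\cup\dots\cup E_{i-1})$. By \eqref{eq:room}, $P(G_i)\le m_i$. By \eqref{eq:supply}, the set $S_i\setminus(E_1\cup\dots\cup E_{i-1}\cup G_i)$ has measure at least $m_i-P(G_i)$. Since $P$ is atomless, this set has a subset of measure exactly $m_i-P(G_i)$. Let $E_i$ be the union of that subset and $G_i$. Then \eqref{eq:sets} holds at $i$.

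Let $E_{n+1}$ be the complement of $E_1\cup\dots\cup E_n$, on which $\iota=n+1$. Put $\sigma=i$ on $E_i$. The image $\gamma$ of $P$ under $(\s,\y^\sigma)$ belongs to $\Cpl(\nu,\lambda)$. By \eqref{eq:sets} we have $\sigma\le\iota$, so $\y^\sigma\ge\y^{i_k}$ for every $k$.

\emph{Step 3: the cost.} Parts (i) and (ii) of Lemma~\ref{lem:point} give, for every $k$,
\[
g_k(s_k,\y^\sigma)\le g_k(s_k,\y^{i_k})\le h_k(s_k,\y^{i_k}).
\]
We claim that at each point of $E$ some $j$ satisfies $h_j(s_j,\y^\sigma)\le h_j(s_j,\y^{i_j})$. If $\sigma=\iota$, choose $j$ with $i_j=\iota$. Otherwise $\sigma\le n$ and the point lies in $S_\sigma$. Then $j=j(\sigma)$ satisfies $h_j(s_j,\y^\sigma)=g_j(s_j,\y^\sigma)$ by Lemma~\ref{lem:point}(i), and the claim follows from the last display.

Using this $j$ in the definition of $\bar c$, we obtain $\bar c(\s,\y^\sigma)\le b(\y^\sigma)+H$. Integration and \eqref{eq:budget} conclude the proof.
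\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
\emph{The inequality.} Let $C$ be the chain of Definition~\ref{def:ref}. The map $\Sigma$ is strictly increasing on $C$, and $\|\y'-\y\|\le\Sigma\y'-\Sigma\y$ for $\y\le\y'$. For $\y\in C$ and an integer $\ell\geq1$, let $r_\ell(\y)$ be the largest element of $\{0,1/\ell,2/\ell,\dots,\ell\}$ not exceeding $\Sigma\y$. Let $R_\ell\y$ be the least element of the nonempty compact chain $\{\z\in C:r_\ell(\y)\le\Sigma\z\le\Sigma\y\}$. It depends only on $r_\ell(\y)$. Thus $R_\ell$ is Borel with finite range, $R_\ell\y\le\y$, and $R_\ell\y\to\y$ as $\ell\to\infty$.

Let $\lambda^\ell$ be the restriction of $(R_\ell)_\#\lambda$ to $\Omega_d$. It is finitely supported in $C$, and it is a reference for $\nu$ because $R_\ell\y\le\y$. By dominated convergence, $\lambda^\ell\to\lambda$ in $\mathcal N_d$.

Let $\gamma^\perp\in\Cpl(\nu^\perp,\lambda)$ be optimal. Apply Lemma~\ref{lem:finite} to its image under $(\s,\y)\mapsto(\s,R_\ell\y)$. This gives $\gamma^\ell\in\Cpl(\nu,\lambda^\ell)$ with
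\[
\int\bar c\,\dd\gamma^\ell\le\int c(\s,R_\ell\y)\,\dd\gamma^\perp .
\]
All coordinates are nonnegative, so $c(\s,R_\ell\y)\le F(\|\s\|^2)+F(\|\y\|^2)$, which is $\gamma^\perp$-integrable. The right-hand side therefore tends to $\T_F(\nu^\perp,\lambda)<\infty$. Lemma~\ref{lem:compact} provides $\gamma\in\Cpl(\nu,\lambda)$ such that
\[
\T_F(\nu,\lambda)\le\int c\,\dd\gamma\le\int\bar c\,\dd\gamma\le\T_F(\nu^\perp,\lambda).
\]

\emph{The equality cases.} Suppose that $\T_F(\nu,\lambda)=\T_F(\nu^\perp,\lambda)$. Then $\gamma$ is optimal and $c=\bar c$ holds $\gamma$-a.e. If $\lambda$ is concentrated on $(0,\infty)^d$, as it is in both (a) and (b), Lemma~\ref{lem:point}(iii) yields
\begin{equation}\label{eq:lost}
\gamma(\{\s\in O,\ \y\ne\zero\})=0 .
\end{equation}
In case (a) the same lemma gives $\gamma(\{\s\in O,\ \y=\zero\})=0$. Hence $\nu(O)=0$, that is, $\nu=\nu^\perp$.

In case (b) we may now assume that $F$ is linear near $0$. By concavity it is Lipschitz, with constant $L$ say. Suppose that $\nu(O)>0$. By \eqref{eq:lost}, the support of $\gamma$ contains a point $(\s,\zero)$ with $\s\in O$. We have $\gamma(\y\ne\zero)=\infty$, while $\gamma$ is finite away from the origin. The support therefore also contains points $(\s^\ell,t_\ell\one)\to(\zero,\zero)$ with $t_\ell>0$. Put $\kappa=F(\|\s\|^2+1)-F(\|\s\|^2)>0$. For large $\ell$, concavity and Lemma~\ref{lem:swap} give
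\[
\kappa\,(2t_\ell\Sigma\s-dt_\ell^2)\le c(\s,\zero)-c(\s,t_\ell\one)\le c(\s^\ell,\zero)-c(\s^\ell,t_\ell\one)\le2Lt_\ell\Sigma\s^\ell .
\]
Dividing by $t_\ell$ and letting $\ell\to\infty$ gives $\Sigma\s\le0$, a contradiction.
\end{proof}

\section{Proofs of Section \ref{sec:eval}: Evaluation of the index}

We use that $U_\rho^{-1}(u)>a$ if and only if $u<U_\rho(a)$. In particular, $U_\rho^{-1}$ maps the Lebesgue measure to a measure whose restriction to $\Omega_1$ is $\rho$.

\begin{smlemma}\label{lem:oned}
Let $1\le p\le2$, $m\ge1$ and $A_1,A_2>0$, and put $k(a,t)=[A_1(a-t)^2+A_2t^2]^{p/2}$. Let $\rho$ be a measure on $\Omega_1$ with finite $p$-th moment and let $q=U_\rho^{-1}$. Then
\[
\min_{\gamma\in\Cpl(m\rho,\rho)}\int k\,\dd\gamma=\int_0^\infty k\big(q(u/m),q(u)\big)\,\dd u .
\]
\end{smlemma}

\begin{proof}
For $0\le t<r$,
\[
\partial_ak(r,t)=pA_1(r-t)^{p-1}\Big[A_1+\frac{A_2t^2}{(r-t)^2}\Big]^{p/2-1}.
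\]
This is nonincreasing in $t$ and tends to $0$ as $t\uparrow r$. Hence it equals $\int_t^rw(r,\tau)\,\dd\tau$, where $w=-\partial_t\partial_ak\ge0$. It follows that
\[
k(a,t)\ge k(t,t)+\iint_{0<\tau<r}w(r,\tau)\,\mathbf 1_{\{a>r,\ t\le\tau\}}\,\dd\tau\,\dd r,
\]
with equality when $a\ge t$. The integral of $k(t,t)$ is the same for all couplings, and every coupling satisfies $\gamma(a>r,\,t\le\tau)\ge(mU_\rho(r)-U_\rho(\tau))_+$. The image of the Lebesgue measure under $u\mapsto(q(u/m),q(u))$ is a coupling. It is concentrated on $\{a\ge t\}$ and gives equality in the last bound for all $r,\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:formula}]
Under $(\s,t\one)\mapsto(\Sigma\s,t)$, a coupling of $\nu$ and $\nu\ex$ is mapped to an element of $\Cpl(\nu^+,\bar\nu)$. Every such element arises in this way, as one sees by disintegrating $\nu$ along $\Sigma$. For $\nu^\perp$ we have $(\nu^\perp)^+=d\bar\nu$ and $\|a\e_j-t\one\|^2=(a-t)^2+(d-1)t^2$. So \eqref{eq:den} follows from Lemma~\ref{lem:oned}.

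For $p=2$, the cost of $\gamma\in\Cpl(\nu,\nu\ex)$ is $2d\int q^2\,\dd u-2\int t\,\Sigma\s\,\dd\gamma$, and
\begin{equation}\label{eq:layer}
\int t\,\Sigma\s\,\dd\gamma=\iint\gamma(\Sigma\s>a,\,t>a')\,\dd a\,\dd a'\le\iint\min\{U_{\nu^+}(a),U_{\bar\nu}(a')\}\,\dd a\,\dd a'.
\end{equation}
The right-hand side equals $\int U_{\nu^+}^{-1}q\,\dd u$. It is attained when $(\Sigma\s,t)$ is distributed as the image of the Lebesgue measure under $(U_{\nu^+}^{-1},q)$. This proves \eqref{eq:num}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:zeros}]
Assume that $\nu$-almost every shared jump has $\Sigma\s\le\theta$. For $a\ge\theta$ we then have $U_{\nu^+}(a)=dU_{\bar\nu}(a)$. For $a<\theta$ we have $dU_{\bar\nu}(a)\ge m\ge U_{\bar\nu}(a')$ for all $a'$. So the right-hand side of \eqref{eq:layer} is no larger for $\nu$ than for $\nu^\perp$. Hence $\T_F(\nu,\nu\ex)\ge\T_F(\nu^\perp,\nu\ex)$, and Theorem~\ref{th:key} gives equality.

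Conversely, assume equality, and let $\gamma$ be the optimal coupling in \eqref{eq:lost}. If $\nu(\{\s\in O:\Sigma\s>\theta\})>0$, the support of $\gamma$ contains a point $(\s,\zero)$ with $\Sigma\s>\theta$. By Lemma~\ref{lem:swap}, every support point $(\s',t\one)$ with $t>0$ has $\Sigma\s'\ge\Sigma\s$. By \eqref{eq:lost}, almost all such $\s'$ lie on the axes. Therefore $m=\gamma(\y\ne\zero)\le d\bar\nu([\Sigma\s,\infty))<m$, a contradiction.
\end{proof}

\section{Proofs of Section \ref{sec:main}: Main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\crv'$ have the same marginal laws as $\crv$. The two intensities then have the same $d$ marginal intensities on $\X\times\Omega_1$. So the intensity of $\crv'$ can be written $\alpha(\dd x)\nu'_x(\dd\s)$, where $\nu'_x$ has the marginals of $\nu_x$ for $\alpha$-a.e.\ $x$. By subadditivity of $F$, we have $\nu'_x\in\M_F(\Omega_d)$ for a.e.\ $x$. Theorem~\ref{th:key} gives
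\[
\T_F(\nu'_x,\nu_x\ex)\le\T_F(\nu_x^\perp,\nu_x\ex)\le2d\int F(\|\s\|^2)\,\nu_x(\dd\s).
\]
The second bound comes from the coupling that exchanges all mass with the origin. Integrating in $x$ shows that the supremum is finite and attained at $\crv^\perp$. It is positive because $\nu_x^\perp\ne\nu_x\ex$ whenever $\nu_x\ne0$. This proves (i).

The index equals $1$ if and only if $\nu_x=\nu_x\ex$ for a.e.\ $x$. This says that the intensity lives on the diagonal, and (ii) follows. The index equals $0$ if and only if $\T_F(\nu_x,\nu_x\ex)=\T_F(\nu_x^\perp,\nu_x\ex)$ for a.e.\ $x$. Under the assumptions of (iii), case (a) or (b) of Theorem~\ref{th:key} applies at almost every $x$ with $\nu_x\ne0$. The condition is then equivalent to $\nu_x=\nu_x^\perp$ for a.e.\ $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We take $\alpha$ to be an atomless probability measure and construct a suitable $\nu$. For (i) and (ii) it is enough to find a finitely supported $\nu$ with equal marginals such that
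\begin{equation}\label{eq:reverse}
\T_F(\nu,\nu\ex)>\T_F(\nu^\perp,\nu\ex).
\end{equation}
Indeed, choose $0<b_n\le2^{-n}$ with $F(db_n^2)\le2^{-n}$, and let $\nu^\varepsilon=\nu+\varepsilon\sum_{n,j}\delta_{b_n\e_j}$. This is an infinite L\'evy measure with equal marginals. Coupling the added mass with the origin shows that the right-hand side of \eqref{eq:reverse} increases by at most $O(\varepsilon)$ when $\nu$ is replaced by $\nu^\varepsilon$. The left-hand side is lower semicontinuous as $\varepsilon\to0$. So \eqref{eq:reverse} holds for $\nu^\varepsilon$ when $\varepsilon$ is small.

\emph{Part (i).} For $\beta\ge0$, let $G(a)=\min\{F(a),F(\beta+a)-F(\beta)\}$. We claim that there are $\beta\ge0$ and $a_1,a_2>0$ with
\begin{equation}\label{eq:G}
G(a_1+a_2)>G(a_1)+G(a_2).
\end{equation}
If not, the case $\beta=0$ shows that $F$ is subadditive, so that $G(a)=F(\beta+a)-F(\beta)$ for all $\beta$. Taking $a_1=a_2$ then shows that $F$ is midpoint concave, hence concave. This proves the claim.

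Put $r_i=\sqrt{a_i}$, $t=\sqrt{\beta/d}$ and $L=d(r_1+r_2)$. Let $\bm x^j=r_1\e_j+r_2\e_{j+1}$, with indices modulo $d$, and define
\[
\nu=\sum_{j=1}^d\Big(\frac{2}{d(d-1)}\delta_{L\e_j}+\frac1d\delta_{\bm x^j}+2\delta_{t\e_j}\Big).
\]
Its marginals are equal, and
\[
\nu\ex=\frac{2}{d(d-1)}\delta_{L\one}+\frac1d\delta_{r_1\one}+\frac1d\delta_{r_2\one}+2\delta_{t\one}.
\]
The terms with $t$ are omitted if $\beta=0$. Take $d$ so large that $t<\min(r_1,r_2)$. The sources $L\e_j$ have total mass $2/(d-1)$, and so does the set of targets $Y=\{L\one,r_1\one,r_2\one\}$. Let $K=\int_Yc(L\e_1,\y)\,\dd\nu\ex(\y)$.

To bound the cost for $\nu^\perp$, match the sources $L\e_j$ with $Y$ and send the sources $t\e_j$ to the origin. For each $i$, the sources $r_i\e_j$ have total mass one. Either match them with a unit of mass at $t\one$, or couple both with the origin. The cheaper option costs at most $F(\beta)+G(a_i)$. Hence
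\begin{equation}\label{eq:upper}
\T_F(\nu^\perp,\nu\ex)\le K+2dF(t^2)+2F(\beta)+G(a_1)+G(a_2).
\end{equation}
For $\nu$ we use \eqref{eq:dual}. Set $\psi(\zero)=0$ and $\psi(t\one)=F(\beta-t^2)-F(t^2)$, and then
\[
\varphi(\s)=\min_{\y\in\{\zero,t\one\}}\{c(\s,\y)-\psi(\y)\},\qquad\psi(\y)=c(L\e_1,\y)-\varphi(L\e_1)\quad\text{for }\y\in Y.
\]
We have $\varphi(\zero)=0$ and $\varphi(t\e_j)=F(t^2)$. As $d\to\infty$, we have $\psi(t\one)\to F(\beta)$ and $\varphi(\bm x^j)\to G(a_1+a_2)$.

The constraint $\varphi(\s)+\psi(\y)\le c(\s,\y)$ holds by definition when $\y\in\{\zero,t\one\}$ or $\s=L\e_j$. It remains to consider $\s\in\{\zero,t\e_j,\bm x^j\}$ and $\y\in Y$. Let $\y^0\in\{\zero,t\one\}$ attain the minimum defining $\varphi(L\e_1)$. Since $\varphi(\s)\le c(\s,\y^0)-\psi(\y^0)$, it suffices to prove that
\begin{equation}\label{eq:four}
c(\s,\y^0)+c(L\e_1,\y)\le c(\s,\y)+c(L\e_1,\y^0).
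\end{equation}
As $d\to\infty$, the distance $\|\s-\y^0\|$ stays bounded, while $\|\s-\y\|$ and $\|L\e_1-\y^0\|$ diverge. So for large $d$, the term $c(\s,\y^0)$ is at most either term on the right of \eqref{eq:four}. If $\y=r_i\one$, then $c(L\e_1,\y)\le c(L\e_1,\y^0)$, because $u\mapsto\|L\e_1-u\one\|$ decreases on $[0,r_1+r_2]$. If $\y=L\one$, then $c(L\e_1,\y)\le c(\s,\y)$, because $\|\s-L\one\|^2\ge dL^2-2L\Sigma\s\ge(d-1)L^2$. This proves \eqref{eq:four}. By \eqref{eq:dual},
\[
\T_F(\nu,\nu\ex)\ge K+2dF(t^2)+2\psi(t\one)+\varphi(\bm x^1).
\]
Together with \eqref{eq:upper} and \eqref{eq:G}, this gives \eqref{eq:reverse} for all large $d$.

\emph{Part (ii).} For small $\eta>0$, let $\nu=\sum_j\delta_{\e_j}+(d-1)\delta_{\eta\one}$, so that $\nu\ex=\delta_{\one}+(d-1)\delta_{\eta\one}$. Put $K=\int\|\e_1-\y\|^p\,\dd\nu\ex(\y)$. Match the sources $\e_j$ with all of $\nu\ex$ and send the rest to the origin. This gives
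\[
\T_F(\nu^\perp,\nu\ex)\le K+(d-1)d\,\eta^p .
\]
Take $\varphi(\s)=\|\s\|^p$ and $\psi(\y)=\|\e_1-\y\|^p-1$. The dual constraint is an equality when $\s=\e_j$ or $\y=\zero$. For $\s\in\{\zero,\eta\one\}$ and $\y=\eta\one$, its left-hand side is $-p\eta+O(\eta^2)<0$. For the same $\s$ and $\y=\one$, its two sides tend to $(d-1)^{p/2}-1$ and $d^{p/2}$ as $\eta\to0$. So \eqref{eq:dual} applies for small $\eta$ and gives
\[
\T_F(\nu,\nu\ex)\ge K+(d-1)d^{p/2}\eta^p .
\]
Since $p>2$, \eqref{eq:reverse} follows.

\emph{Part (iii).} Let $\nu=\sum_j\delta_{2\eta\e_j}+\delta_{\eta(\e_1+\e_2)}+\sum_{j\ge3}\delta_{\eta\e_j}$, whose marginals all equal $\delta_\eta+\delta_{2\eta}$. If $4d\eta^2\le\varepsilon$, only the linear part of $F$ enters the costs for $\nu$ and $\nu^\perp$. Proposition~\ref{pr:zeros} applies with $m=2$ and $\theta=2\eta$, and gives $I_F=0$.
\end{proof}

\section{Proofs of Sections \ref{sec:examples} and \ref{sec:comparison}: Examples and other extensions}

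\begin{proof}[Proof of Proposition~\ref{pr:additive}]
We first check that $\T_F$ satisfies the triangle inequality. Given couplings in $\Cpl(\nu^1,\nu^2)$ and $\Cpl(\nu^2,\nu^3)$, glue along $\nu^2$ the parts where the middle point is nonzero. Represent the remaining parts by triples $(\s,\zero,\zero)$ and $(\zero,\zero,\y)$. The outer coordinates form an element of $\Cpl(\nu^1,\nu^3)$, and the triangle inequality for $c$ bounds its cost.

Let $T=\T_F(\nu^\perp,\nu\ex)$. Leaving common mass in place gives $\T_F(\nu,\nu\ex)\le(1-z)T$ and $\T_F(\nu^\perp,\nu)\le zT$. The two left-hand sides add up to at least $T$, so both bounds are equalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:blocks}]
Each jump equals some $a>0$ on one block and $0$ elsewhere, and $a$ is distributed as $m\bar\nu$. The squared distance from such a jump to $t\one$ is $n(a-t)^2+(d-n)t^2$. As in the proof of \eqref{eq:den}, Lemma~\ref{lem:oned} gives the numerator. The denominator is \eqref{eq:den}.
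\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:co}]
The curve $u\mapsto(U_{\nu_1}^{-1}(u),\dots,U_{\nu_d}^{-1}(u))$ is nonincreasing and tends to $\zero$. The closure of its range is thus a closed chain containing $\zero$. Since $\nu\co$ has the marginals of $\nu$, it belongs to $\M_F(\Omega_d)$, and \eqref{eq:dom} holds for any maximal coordinate $j$. So $\nu\co$ is a reference for $\nu$. If the marginals have the same total mass, it is concentrated on $(0,\infty)^d$. The positive assertions now follow from Theorem~\ref{th:key}, as in the proof of Theorem~\ref{th:main}. Two homogeneous examples show that the additional assumptions are needed.

For different masses, let $\nu=\delta_{(2,0)}+\delta_{(1,1)}$, so that $\nu\co=\delta_{(2,1)}+\delta_{(1,0)}$. Each target is at distance at least $1$ from the sources and from the origin, so $\T_F(\nu,\nu\co)\ge2F(1)$. For $\nu^\perp$, move $(2,0)$ to $(2,1)$ and $(0,1)$ to the origin, at total cost $2F(1)$. Hence $I_F\co=0$ for every concave profile.

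For $F(r)=r$, let $d=3$ and $\nu=\sum_{n\ge0}\big(\delta_{(2^{-n},0,0)}+\delta_{(0,4^{-n}/2,4^{-n}/2)}\big)$. All marginals have infinite mass, and $\nu\co$ is concentrated on $\{y_2=y_3=y_1^2/2\}$. For $\s$ in the support of $\nu$ or of $\nu^\perp$, either $s_2=s_3=0$, or $s_1=0$ and $s_2+s_3\le1$. In both cases $\langle\s,\y\rangle\le(s_1^2+y_1^2)/2$. Equality holds for the coupling that matches the first coordinates and sends all other sources to the origin. So the maximum of $\int\langle\s,\y\rangle\,\dd\gamma$ is the same for $\nu$ and $\nu^\perp$. Their second moments agree as well. Hence $I_F\co=0$, although $\tilde\mu_2=\tilde\mu_3$.
\end{proof}

\end{document}
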